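# One Variable Suffices: Translating Relevant Logics into Their One-Variable and Variable-Free Fragments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-variable fragments of the relevant logics R, E and T are undecidable, already in the connectives ∧, ∨, →. The best previous bound was four variables, due to Urquhart (2007), who asked at what point undecidability begins. The result follows from full and faithful translations given by explicit substitutions. One substitution embeds R in its own one-variable fragment. It does the same for KR and, in the language with fusion, for the standard weaker logics down to B. A second substitution uses only → and ∧, and embeds positive R and the semilattice logic S in their one-variable fragments. A third embeds positive R in the variable-free fragment of E with the Ackermann constant t. When t is available, undecidability therefore begins at exactly one variable for R, and at zero variables for E and T.

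## 1. Introduction

Knudstorp [9] translates relevant logics into normal modal logics and proposes translations as a means of transferring undecidability and locating the border between the solvable and the unsolvable. We use translations to locate that border in the number of variables.

### Previous results

Urquhart [22] proved in 1984 that R, E, T and KR are undecidable. In [24] he proved that four variables suffice for the principal relevant logics, and left open the cases of one, two and three variables. He later gave a simple four-variable proof for KR [26], and showed that KR has infinitely many inequivalent formulas in one variable [27]. Knudstorp [8] extended undecidability, with unboundedly many variables, to every logic between TWJ⁺ and the semilattice logic S.

At the other end, Slaney [19] proved that R with the Ackermann constant t has exactly 3088 inequivalent variable-free formulas, so that fragment is decidable. He also showed that the neighbouring systems LR and NR have infinitely many [20].

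The few-variable problem is one of the three main problems in Urquhart's survey [25]. The other two were solved by Knudstorp [8] and Schmitz [18].

### New results

Formulas are built with $\wedge,\vee,\to,\circ,\neg$ from the variables $p,q_1,q_2,\dots$. The constant $t$ is allowed only where indicated by a superscript, as in $\mathbf E^t$. A formula is *positive* if it uses only $\wedge,\vee,\to$. Let $\Sigma$ be the semilattice frame $(\mathcal P_{\rm fin}(\mathbb N),\cup,\varnothing)$.

**Main Theorem.**

1. *Let $L$ be any set of formulas that contains $\mathbf{TWJ}^+$ and whose positive members are valid in $\Sigma$. It is undecidable whether a positive formula in the single variable $p$ belongs to $L$. For $\mathbf R,\mathbf E,\mathbf T$ and $\mathbf S$ this problem is $\Sigma^0_1$-complete.*
2. *The one-variable fragment of $\mathbf{KR}$ is undecidable.*
3. *The variable-free fragments of $\mathbf E^t$ and $\mathbf T^t$, in the language $\{\wedge,\vee,\to,\neg,t\}$, are $\Sigma^0_1$-complete.*

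Together with Slaney's theorem, this determines the least number of variables needed for undecidability:

| | T | E | R | KR |
|---|---|---|---|---|
| without $t$ | 1 | 1 | 1 | 1 |
| with $t$ | 0 | 0 | 1 | 1 |

The Main Theorem follows from three translation theorems. For a formula $\varphi$ in the variables $q_n$, we write $\sigma\varphi$ for the result of substituting $\sigma_n$ for each $q_n$, and likewise $\tau\varphi$ and $\rho\varphi$.

**Theorem A.** *There are explicit $\{\wedge,\to,\circ\}$-formulas $\sigma_1,\sigma_2,\dots$ in the variable $p$ such that, for every formula $\varphi$,*
$$\vdash_L\varphi\iff\ \vdash_L\sigma\varphi .$$
*Here $L$ is any of* B, DW, DJ, TW, TWJ, RW, T, E, R, KR, *in the language with fusion.*

In RW, R and KR, fusion is definable by $\alpha\circ\beta=\neg(\alpha\to\neg\beta)$, so there the language needs no extension.

**Theorem B.** *There are explicit $\{\wedge,\to\}$-formulas $\tau_1,\tau_2,\dots$ in the variable $p$ such that, for every positive $\varphi$,*
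$$\vdash_L\varphi\iff\ \vdash_L\tau\varphi .$$
*Here $L$ is $\mathbf{RW}^+$, $\mathbf R^+$, $\mathbf S$, or the logic of $\Sigma$.*

**Theorem C.** *There are explicit variable-free $\{\wedge,\vee,\to,\neg,t\}$-formulas $\rho_1,\rho_2,\dots$ such that, for every positive $\varphi$,*
$$\vdash_{\mathbf R^+}\varphi\iff\ \vdash_{\mathbf E^t}\rho\varphi .$$

### Method and credits

We multiply an arbitrary Routley–Meyer frame by a fixed auxiliary frame. One proposition of the product stores a whole valuation of the original frame, and fixed formulas read the stored values back.

Removing variables by attaching definable markers to a model is familiar in modal logic [2, 7]. The point $w$ in Section 3 is a "flexible atom", a standard device for relation algebras (see [10]). Section 4 uses double negation relative to a variable, as in Meyer's work on LR [11], and an unravelling in the spirit of Urquhart's semilattice completeness proof [21]. Section 5 uses Meyer's reading of entailment as necessary relevant implication [12].

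## 2. Preliminaries

### Frames and logics

As in [8, 9], a *frame* is a triple $F=(K,\cdot,N)$ with $N\subseteq K$ and $x\cdot y\subseteq K$ for $x,y\in K$. We write $z\in xy$ for the usual $Rxyz$, and extend the product to sets by taking unions. Put $x\le y$ if $y\in Nx$. It is required that $\le$ is a preorder, that $N$ is an upset, and that $z\in xy$, $x'\le x$, $y'\le y$, $z\le z'$ imply $z'\in x'y'$. For negation, a frame also carries an order-reversing involution $^*$.

The upsets of $F$ form a complete lattice $\mathrm{Up}(F)$ with bounds $\bot,\top$ and operations
$$a\circ b=a\cdot b,\qquad a\to b=\{x: x\cdot a\subseteq b\},\qquad \neg a=\{x:x^*\notin a\},\qquad t=N .$$
A formula is *valid* in $F$ if its value is $\ge t$ under every assignment. Validity is closed under substitution.

Fusion distributes over arbitrary joins in each argument. Implication is antitone in its first argument and preserves arbitrary meets in its second. Moreover,
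$$a\circ b\le c\iff a\le b\to c,\qquad t\circ a=a,\qquad \bot\to a=a\to\top=\top\circ\top=\top .$$

Call $F$ *serial* if for each $x$ there is a $y$ with $xy\neq\varnothing$. Equivalently, $\top\to\bot=\bot$.

Call $F$ *monoidal* if its product is commutative and associative. Monoidal frames are serial and satisfy
$$t\to a=a,\qquad a\to(b\to c)=(a\circ b)\to c,\qquad a\le(a\to b)\to b. \tag{1}$$

We use the following frame conditions.

| | | |
|---|---|---|
| (C1) $(xy)z\subseteq x(yz)$ | (C4) $xy\subseteq(xy)y$ | (C7) $z\in xy\Rightarrow y^*\in xz^*$ |
| (C2) $(xy)z\subseteq y(xz)$ | (C5) $x\in xN$ | (C8) $x\in xx^*$ |
| (C3) $xy\subseteq x(xy)$ | (C6) $xy=yx$ | (C9) $x^*=x$ |

The logic B imposes no condition. The other logics are given as follows:

- DW = B + C7 and DJ = DW + C3;
- TW = DW + C1 + C2, TWJ = TW + C3 and RW = TW + C6;
- T = TW + C4 + C8, E = T + C5, R = T + C6 and KR = R + C9.

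By the standard completeness theorems [1, 4, 16, 17], each logic is the set of formulas valid in the serial frames that satisfy its conditions. Seriality costs nothing. For RW and the extensions of T it follows from the conditions. For the others, the canonical frame of all prime theories is serial, because the set of all formulas is one of its points.

The positive logics $\mathbf{TWJ}^+,\mathbf{RW}^+,\mathbf T^+,\mathbf R^+$ are determined by the corresponding conditions on frames without $^*$. Frames for $\mathbf{RW}^+$ and $\mathbf R^+$ are monoidal. The logic $\mathbf S$ is the positive logic of *semilattice frames*: these are join-semilattices with least element $0$, where $xy=\{x\sqcup y\}$ and $N=\{0\}$. They are $\mathbf R^+$-frames.

We use three further known results.

**Fact 1** ([14, 16]). The positive theorems of $\mathbf R$ are exactly those of $\mathbf R^+$. The latter is axiomatized by the axioms of $\mathbf T^+$ and the assertion scheme $\alpha\to((\alpha\to\beta)\to\beta)$, with modus ponens and adjunction.

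**Fact 2** (Urquhart [22]). $\mathbf R^+$ and $\mathbf{KR}$ are undecidable.

**Fact 3** (Knudstorp [8]). From a finite set $\mathcal W$ of Wang tiles one can compute a positive formula $\psi_{\mathcal W}$ with the following properties. If $\mathcal W$ does not tile the plane, then $\psi_{\mathcal W}\in\mathbf{TWJ}^+$. If $\mathcal W$ tiles the plane, then $\psi_{\mathcal W}$ is not valid in $\Sigma$.

### Products

A *gadget* is a set $\Gamma$ with a commutative, associative, set-valued product and a point $0$ such that $0x=\{x\}$ and $x\in xx$ for all $x$. It is *symmetric* if $z\in xy$ implies $y\in xz$. Semilattices with zero are gadgets, and so are direct products of gadgets.

For a frame $F$ and a gadget $\Gamma$, define $F\times\Gamma$ on $K\times\Gamma$ by
$$(x,g)\cdot(y,h)=xy\times gh,\qquad (x,g)^*=(x^*,g),$$
with normal points $N\times\{0\}$.

**Lemma 1.** *$F\times\Gamma$ is a frame. It is serial if $F$ is, and monoidal if $F$ is. It inherits each of* (C1)–(C9) *from $F$, provided that $\Gamma$ is symmetric in the case of* (C7).

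*If $A=\mathrm{Up}(F)$, then $\mathrm{Up}(F\times\Gamma)$ is isomorphic to the algebra $A^\Gamma$ of all functions $\Gamma\to A$, in which $\wedge,\vee,\neg$ are pointwise and*
$$(u\circ v)(z)=\bigvee_{x,y:\ z\in xy}u(x)\circ v(y),\qquad (u\to v)(x)=\bigwedge_{y,z:\ z\in xy}\bigl(u(y)\to v(z)\bigr). \tag{2}$$
*The element $t$ of $A^\Gamma$ has value $t$ at $0$ and $\bot$ elsewhere. In particular, $t\le u$ if and only if $t\le u(0)$.*

*Proof.* We have $(x,g)\le(y,h)$ exactly when $x\le y$ and $g=h$, so the frame requirements are inherited. Seriality is witnessed by points of the form $(y,0)$.

Products are computed coordinatewise. Hence commutativity, associativity and each of (C1)–(C9) hold in $F\times\Gamma$ if they hold in both factors, where $\Gamma$ has $N=\{0\}$ and $g^*=g$. In $\Gamma$ they follow directly from the definition of a gadget, and (C7) is symmetry.

An upset $U$ corresponds to the function $u(g)=\{x:(x,g)\in U\}$. The stated operations are the definitions rewritten under this correspondence. ∎

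## 3. Storing a valuation in one proposition

For $n\ge0$ define
$$\xi_0=p,\qquad \kappa_n=\xi_n\circ\xi_n,\qquad \xi_{n+1}=p\to\kappa_n,\qquad \delta_n=p\wedge(\xi_{n+2}\to\kappa_n).$$
For $n\ge1$ put
$$\sigma_n=(\delta_0\circ\delta_0)\circ\delta_n .$$

### The gadget $G$

The gadget $G$ has distinct points $0,w,c$ and $g_i,\ell_i,m_i$ for $i\ge0$. We call the $m_i$ *markers*. Put
$$P=\{c,g_0,g_1,\dots\},\qquad V=P\cup\{\ell_0,\ell_1,\dots\}.$$
For each $k\ge0$ define a symmetric relation $\sim_k$ on $V$:

- $x\sim_k x'$ for all $x,x'\in P$;
- $\ell_i\sim_k\ell_j$ if and only if $i<k$ and $j<k$;
- for $x\in P$, $x\sim_k\ell_j$ if and only if $j\le k$, or else $x=g_k$ and $j=k+1$.

A triple that contains $0$ is *allowed* if and only if it is a permutation of some $(0,x,x)$. A triple of nonzero points is *allowed* unless it is a permutation of some $(x,x',m_k)$ with $x,x'\in V$ and $x\sim_kx'$. Put $z\in xy$ if and only if $(x,y,z)$ is allowed.

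**Lemma 2.** *$G$ is a symmetric gadget.*

*Proof.* The set of allowed triples is closed under permutations, which gives commutativity and symmetry. Clearly $0x=\{x\}$. An excluded triple of nonzero points contains exactly one marker, so $x\in xx$. Such a triple never contains $w$, so $w\in xy$ whenever $x,y\ne0$.

For associativity, symmetry gives
$$v\in(xy)z\iff xy\cap zv\ne\varnothing,\qquad v\in x(yz)\iff yz\cap xv\neq\varnothing .$$
If one of $x,y,z,v$ is $0$, both conditions say that the other three form an allowed triple. Otherwise both intersections contain $w$. ∎

For $X,Y\subseteq G$ write $X\to Y=\{x:xX\subseteq Y\}$. Put
$$X_n=\{0\}\cup P\cup\{\ell_j:j<n\},\qquad C_n=G\setminus\{m_k:k\ge n\}.$$

**Lemma 3.** *For all $n\ge0$ and $x\in P$:*

1. *$xx=PP=C_0$, and $X_nX_n=C_n$;*
2. *$\{c\}\to C_n=P\to C_n=X_{n+1}$;*
3. *$X_{n+2}\to C_n=\{0,g_n\}$;*
4. *$C_0\,x=G$.*

*Proof.* Let $\varnothing\ne U\subseteq V$, and let $X$ be $U$ or $U\cup\{0\}$. For $y\in V$, the set $yy$ contains every point that is not a marker. For $y,y'\in V$, we have $m_k\notin yy'$ if and only if $y\sim_ky'$. If $z$ is $w$ or a marker and $y\in V$, then $zy$ contains every marker. Consequently
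$$XX=G\setminus\{m_k: y\sim_ky'\text{ for all }y,y'\in U\},$$
$$X\to C_n=\{0\}\cup\{z\in V:z\sim_ky\text{ for all }y\in U\text{ and all }k\ge n\}.$$

(1) All pairs from $P$ are $\sim_k$-related for every $k$. If $k\ge n$, all pairs from $X_n\setminus\{0\}$ are $\sim_k$-related. If $k<n$, then $\ell_{n-1}\not\sim_k\ell_{n-1}$.

(2) Both sets contain $\{0\}\cup P$. If $j\le n$, then $\ell_j$ is $\sim_k$-related to all of $P$ for every $k\ge n$. If $j>n$, then $\ell_j\not\sim_nc$.

(3) The set $X_{n+2}$ contains $\ell_{n+1}$, and the only point that is $\sim_n$-related to $\ell_{n+1}$ is $g_n$. Conversely, let $k\ge n$. Then $g_n$ is $\sim_k$-related to all of $P$ and to $\ell_0,\dots,\ell_n$. It is also $\sim_k$-related to $\ell_{n+1}$: by the special clause if $k=n$, and because $n+1\le k$ otherwise.

(4) Both $w$ and $x$ lie in $C_0$. We have $wx=G\setminus\{0\}$ and $0\in xx$. ∎

### Reading the stored values

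Let $A=\mathrm{Up}(F)$ with $F$ serial. For $a\in A$ and $X\subseteq G$, let $a|X\in A^G$ have value $a$ on $X$ and $\bot$ elsewhere. Write $\langle X\rangle=\top|X$ and $\bar a=a|G$. By (2),
$$(a|X)\circ(b|Y)=(a\circ b)|XY,\qquad \langle X\rangle\circ\langle Y\rangle=\langle XY\rangle,\qquad \langle X\rangle\to\langle Y\rangle=\langle X\to Y\rangle. \tag{3}$$
The last identity uses $\top\to\bot=\bot$.

The map $a\mapsto\bar a$ preserves $\wedge,\vee,\neg$. It also preserves $\circ$ and $\to$, since the index sets in (2) are nonempty. Moreover, $t\le\bar a$ if and only if $t\le a$.

Given $a_1,a_2,\ldots\in A$, put $a_0=t$. The *code* of this sequence is the element $d\in A^G$ with
$$d(c)=\top,\qquad d(g_i)=a_i\quad(i\ge0),\qquad d(x)=\bot\quad(x\notin P).$$
We write $\alpha(d)$ for the value of a formula $\alpha$ when $p$ is assigned $d$.

**Lemma 4.** *We have $d\wedge t=\bot$, $d\circ d=\langle C_0\rangle$, and $\sigma_n(d)=\bar a_n$ for all $n\ge1$.*

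*Proof.* The first claim holds because $d(0)=\bot$.

We have $\langle\{c\}\rangle\le d\le\langle P\rangle$. By monotonicity and (3),
$$\langle cc\rangle\le d\circ d\le\langle PP\rangle,\qquad \langle P\to C_n\rangle\le d\to\langle C_n\rangle\le\langle\{c\}\to C_n\rangle .$$
By Lemma 3(1,2), the lower and upper bounds coincide in each case. So $d\circ d=\langle C_0\rangle$ and $d\to\langle C_n\rangle=\langle X_{n+1}\rangle$, whatever the stored values are.

Induction on $n$, using $X_nX_n=C_n$, now gives
$$\kappa_n(d)=\langle C_n\rangle,\qquad \xi_{n+1}(d)=\langle X_{n+1}\rangle .$$
By Lemma 3(3),
$$\delta_n(d)=d\wedge\langle\{0,g_n\}\rangle=a_n|\{g_n\}.$$
Since $a_0=t$ and $g_0g_0=C_0$, we get $\delta_0(d)\circ\delta_0(d)=t|C_0$. By Lemma 3(4),
$$\sigma_n(d)=(t\circ a_n)|C_0g_n=a_n|G .$$
This proves the lemma. ∎

**Proof of Theorem A.** If $\vdash_L\varphi$, then $\vdash_L\sigma\varphi$ by substitution.

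Suppose $\nvdash_L\varphi$. There are a serial $L$-frame $F$ and values $a_n\in A=\mathrm{Up}(F)$ for the $q_n$ under which $\varphi$ has a value $b\not\ge t$. By Lemmas 1 and 2, $F\times G$ is a serial $L$-frame. Assign the code $d$ of $(a_n)$ to $p$. By Lemma 4, and since $a\mapsto\bar a$ is a homomorphism, $\sigma\varphi$ has value $\bar b\not\ge t$. So $\nvdash_L\sigma\varphi$. ∎

The same proof applies to the logic of any class of serial frames closed under $F\mapsto F\times G$.

## 4. Using only implication and conjunction

Put $\eta=p\wedge(p\to p)$. For a $\{\wedge,\to,\circ\}$-formula $\alpha$ in $p$, define the $\{\wedge,\to\}$-formula $\alpha^\dagger$ by letting $\dagger$ commute with $\wedge$ and $\to$, and setting
$$p^\dagger=p\wedge(\eta\to\eta),\qquad (\alpha\circ\beta)^\dagger=\bigl(\alpha^\dagger\to(\beta^\dagger\to p)\bigr)\to p .$$
Let $\tau_n=\sigma_n^\dagger$.

### The gadget $H$

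Let $J=\{0,1,2,\dots\}\cup\{\infty\}$, with $0$ as identity and $jj'=J$ whenever $j,j'\neq0$. This is a gadget, since a product of three nonzero points equals $J$ under either bracketing. Let $H$ be the direct product of the semilattice $(\{0,1\},\max)$ with $J$.

Let $D$ be the algebra of upsets of a monoidal frame. For $x\in D$, and for a sequence $s=(s_0,s_1,\dots)$ in $D$, define $\iota(x),\lambda(s)\in D^H$ by the following table. Here $1\le j<\infty$.

| | $(0,0)$ | $(1,0)$ | $(0,j)$ | $(1,j)$ | $(0,\infty)$ | $(1,\infty)$ |
|---|---|---|---|---|---|---|
| $\iota(x)$ | $x$ | $\top$ | $\bot$ | $\bot$ | $\bot$ | $\bot$ |
| $\lambda(s)$ | $s_0$ | $\top$ | $s_j$ | $\top$ | $\bot$ | $\bot$ |

**Lemma 5.** *The following identities hold in $D^H$.*

1. *$\iota(x)\wedge\iota(y)=\iota(x\wedge y)$ and $\lambda(s)\wedge\iota(x)=\iota(s_0\wedge x)$.*
2. *$\iota(x)\to\iota(y)=\iota(x\to y)$ and $\iota(x)\to\lambda(s)=\lambda\bigl((x\to s_j)_{j\ge0}\bigr)$.*
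3. *$\lambda(s)\to\lambda(s')=\iota\bigl(\bigwedge_{j\ge0}(s_j\to s'_j)\bigr)$.*

*Proof.* Item 1 is immediate from the table.

For item 2, formula (2) gives, for any $v\in D^H$ and $(i,j)\in H$,
$$(\iota(x)\to v)(i,j)=\bigl(x\to v(i,j)\bigr)\wedge\bigl(\top\to v(1,j)\bigr).$$
Let $v$ be $\iota(y)$ or $\lambda(s)$. If $v(1,j)=\top$, the right side is $x\to v(i,j)$, which is $\top$ when $i=1$. Otherwise $v(0,j)=v(1,j)=\bot$, and the right side is $\bot$. This gives both identities.

For item 3, first evaluate at $(i,j)$ with $j\ne0$. Then $(1,\infty)\in(i,j)\cdot(1,1)$. So the meet in (2) contains the term $\top\to\bot=\bot$.

At $(i,0)$ the value is
$$\bigwedge_{(i',j)\in H}\Bigl(\lambda(s)(i',j)\to\lambda(s')(\max(i,i'),j)\Bigr).$$
Terms with $j=\infty$ have antecedent $\bot$. Terms with $j\ne\infty$ and $\max(i,i')=1$ have consequent $\top$. All these terms equal $\top$. Hence the value is $\top$ for $i=1$, and $\bigwedge_{j\ge0}(s_j\to s'_j)$ for $i=0$. ∎

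**Lemma 6.** *Let $d\in D$ satisfy $d\wedge t=\bot$. There is an $e\in D^H$ such that $\alpha^\dagger(e)=\iota(\alpha(d))$ for every $\{\wedge,\to,\circ\}$-formula $\alpha$ in $p$.*

*Proof.* Choose a sequence $s$ with $s_0=d$ and $s_1=t$ that lists all the countably many values $\alpha(d)$. Put $e=\lambda(s)$.

Each $s_j\to s_j$ is $\ge t$, and $s_1\to s_1=t$. So Lemma 5 gives, in turn,
$$e\to e=\iota(t),\qquad \eta(e)=\iota(d\wedge t)=\iota(\bot),\qquad \eta(e)\to\eta(e)=\iota(\top),\qquad p^\dagger(e)=\iota(d).$$

We continue by induction on $\alpha$. The cases of $\wedge$ and $\to$ are Lemma 5(1,2). For $\alpha\circ\beta$, put $x=\alpha(d)$, $y=\beta(d)$ and $z=x\circ y$. By Lemma 5 and (1),
$$\bigl(\iota(x)\to(\iota(y)\to e)\bigr)\to e=\iota\Bigl(\bigwedge_{j\ge0}\bigl((z\to s_j)\to s_j\bigr)\Bigr).$$
By (1), each term of the meet is $\ge z$. For some $j$ we have $s_j=z$, and that term is $(z\to z)\to z\le t\to z=z$. So the meet equals $z$. ∎

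### Passing to a semilattice

**Lemma 7.** *Let $\Gamma$ be a countable gadget and $A=\mathrm{Up}(F)$. There is a map $\pi:\Sigma\to\mathcal P(\Gamma)$ with $\pi(\varnothing)=\{0\}$ such that*
$$\theta:A^\Gamma\to A^\Sigma,\qquad (\theta u)(X)=\bigwedge_{z\in\pi(X)}u(z),$$
*preserves $\wedge$ and $\to$.*

*Proof.* Identify $\Sigma$ with the semilattice of finite subsets of $\Gamma\times\mathbb N$. If $X$ consists of the distinct pairs $(x_1,n_1),\dots,(x_r,n_r)$, put $\pi(X)=x_1\cdots x_r$. The empty product is $\{0\}$.

For disjoint $X,Y$ we have $\pi(X\cup Y)=\pi(X)\pi(Y)$. For arbitrary $X,Y$ we have $\pi(X\cup Y)\subseteq\pi(X)\pi(Y)$, because $Z\subseteq ZZ$ for $Z=\pi(X\cap Y)$.

Clearly $\theta$ preserves $\wedge$. By (2),
$$\theta(u\to v)(X)=\bigwedge\{u(y)\to v(z):y\in\Gamma,\ z\in\pi(X)\,y\},$$
$$(\theta u\to\theta v)(X)=\bigwedge\{(\theta u)(Y)\to v(z):Y\in\Sigma,\ z\in\pi(X\cup Y)\}.$$
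Every term of the first meet occurs in the second: take $Y=\{(y,n)\}$ with $(y,n)\notin X$.

Conversely, let $z\in\pi(X\cup Y)$. Then $z\in\pi(X)\,y$ for some $y\in\pi(Y)$, and $(\theta u)(Y)\le u(y)$. So each term of the second meet lies above a term of the first. The two meets are therefore equal. ∎

**Proof of Theorem B.** Each of the four logics is determined by a class of monoidal frames that is closed, up to isomorphism, under $F\mapsto F\times\Sigma$. For $\mathbf{RW}^+$ and $\mathbf R^+$ this is Lemma 1. For the other two, products of semilattices are semilattices, and $\Sigma\times\Sigma\cong\Sigma$.

One direction is substitution. For the other, let $F$ be monoidal and $A=\mathrm{Up}(F)$. Suppose the positive formula $\varphi$ has value $b\not\ge t$ under $q_n\mapsto a_n$. We show that $\tau\varphi$ is not valid in $F\times\Sigma$.

Let $D=A^G$, and let $d\in D$ be the code of $(a_n)$. By Lemmas 4 and 6 there is an $e\in D^H=A^{G\times H}$ with $\tau_n(e)=\iota(\bar a_n)$ for all $n$. Apply Lemma 7 to $\Gamma=G\times H$, and define
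$$h:A\to A^\Sigma,\qquad h(a)=\theta(\iota(\bar a)).$$
Since $\tau_n$ contains only $\wedge$ and $\to$, we have $\tau_n(\theta e)=h(a_n)$.

The map $h$ preserves $\wedge$ and $\to$, because it is a composite of maps that do. It also preserves $\vee$. Indeed, at each point of $G\times H$ the value of $\iota(\bar a)$ is $a$, $\top$ or $\bot$, and which case occurs depends only on the point. So for fixed $X$, the map $a\mapsto h(a)(X)$ is the identity or a constant, and in either case it preserves binary joins. Finally, $h(a)(\varnothing)=a$.

Thus, under $p\mapsto\theta e$, the formula $\tau\varphi$ has value $h(b)$. Since $h(b)(\varnothing)=b\not\ge t$, it is not valid. ∎

## 5. Using no variables

In this section formulas are built from $\wedge,\vee,\to,\neg,t$, and we use the usual Hilbert systems. The logic $\mathbf T^t$ has the axioms and rules of $\mathbf B^+$ (listed in [9]), the axiom $t$, the rule from $\alpha$ to $t\to\alpha$, and the following schemes:

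- prefixing, $(\alpha\to\beta)\to((\gamma\to\alpha)\to(\gamma\to\beta))$;
- suffixing, $(\alpha\to\beta)\to((\beta\to\gamma)\to(\alpha\to\gamma))$;
- contraction, $(\alpha\to(\alpha\to\beta))\to(\alpha\to\beta)$;
- double negation, $\neg\neg\alpha\to\alpha$;
- contraposition, $(\alpha\to\neg\beta)\to(\beta\to\neg\alpha)$;
- reductio, $(\alpha\to\neg\alpha)\to\neg\alpha$.

The logic $\mathbf E^t$ adds $(t\to\alpha)\to\alpha$.

Put $f=\neg t$ and
$$\varepsilon_1=(f\to(t\to f))\to(f\to t),\qquad \varepsilon_2=\varepsilon_1\to(f\to t),\qquad \varepsilon=\varepsilon_1\vee\varepsilon_2,\qquad \nu=f\vee\varepsilon .$$
For a $\{\wedge,\to,\circ\}$-formula $\alpha$ in $p$, define the variable-free formula $\alpha^\ddagger$ by letting $\ddagger$ commute with $\wedge$ and $\to$, and setting
$$p^\ddagger=(t\to f)\vee\varepsilon,\qquad(\alpha\circ\beta)^\ddagger=\bigl(\alpha^\ddagger\to(\beta^\ddagger\to\nu)\bigr)\to\nu .$$
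Let $\rho_n=\sigma_n^\ddagger$. Each $\rho_n$ is an implication. Theorem C is the conjunction of the next two lemmas.

**Lemma 8.** *If $\vdash_{\mathbf R^+}\varphi$, then $\vdash_{\mathbf E^t}\rho\varphi$.*

*Proof.* Apply $\rho$ to a proof of $\varphi$ in the system of Fact 1, written in the variables $q_n$. Only the instances $\alpha\to((\alpha\to\beta)\to\beta)$ of assertion need attention. After substitution, $\alpha$ is built from implications by $\wedge$ and $\vee$.

For such $\alpha$ we claim that $\vdash_{\mathbf E^t}\alpha\to(t\to\alpha)$. If $\alpha=\gamma\to\gamma'$, suffixing gives $\alpha\to((\gamma'\to\gamma')\to\alpha)$. The claim then follows because $t\to(\gamma'\to\gamma')$ is a theorem. The claim passes to conjunctions by the axiom $(t\to\alpha_1)\wedge(t\to\alpha_2)\to(t\to\alpha_1\wedge\alpha_2)$. It passes to disjunctions by the theorems $(t\to\alpha_i)\to(t\to\alpha_1\vee\alpha_2)$.

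Suffixing also gives $(t\to\alpha)\to((\alpha\to\beta)\to(t\to\beta))$. Together with the claim and the axiom $(t\to\beta)\to\beta$, this yields the required instance of assertion. ∎

**Lemma 9.** *If $\varphi$ is positive and $\nvdash_{\mathbf R^+}\varphi$, then $\nvdash_{\mathbf E^t}\rho\varphi$.*

*Proof.* By Fact 1 there are an $\mathbf R$-frame $F$ and values $a_n\in A=\mathrm{Up}(F)$ under which $\varphi$ has a value $b\not\ge t$. We may assume that $t\not\le f$ in $A$. To arrange this, take the disjoint union of $F$ with the one-point frame, with empty products across components. This is an $\mathbf R$-frame whose algebra is the direct product of $A$ with the two-element Boolean algebra.

Let $D=A^G$ and let $d$ be the code of $(a_n)$. Since $F\times G$ is an $\mathbf R$-frame, $D$ satisfies $x\to f=\neg x$. In particular,
$$f\to f=t,\qquad (x\to(y\to f))\to f=x\circ y. \tag{4}$$

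The element $f$ of $D$ has value $f$ at $0$ and $\top$ elsewhere. Hence $d\le f$ and $t\not\le f$ in $D$. We have $w\in xw$ for every $x\in G$. At $w$, the element $f$ has value $\top$, while $t$ and $d$ have value $\bot$. So (2) gives
$$f\to t=f\to d=\bot. \tag{5}$$

*Step 1: an interior operator.* Write $d^2=d\circ d=\langle C_0\rangle$, and put
$$Q=\{\bot,\ t,\ d,\ t\vee d,\ d^2,\ \top\}\subseteq D .$$
This is a sublattice, since $t\wedge d=\bot$ and $t\vee d\le d^2$. It is also closed under fusion. Products with $\bot$ or $t$ are trivial, and $d\circ(t\vee d)=(t\vee d)\circ(t\vee d)=d^2$. Every remaining product other than $d\circ d$ lies above $d^2\circ d\ge\langle C_0c\rangle=\top$.

For $y\in D$, let $y^-$ be the greatest element of $Q$ below $y$. All elements of $Q$ other than $\bot$ and $d$ lie above $t$. Hence $f^-=d$.

Let $M=D\times D\times D$, with coordinatewise operations, and put
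$$O=\{(x,y,z)\in M:y\in Q,\ x\le y\wedge z\}.$$
The set $O$ contains $t$ and is closed under $\wedge$ and $\circ$. The greatest element of $O$ below $(x,y,z)$ is
$$\Box(x,y,z)=(x\wedge y^-\wedge z,\ y^-,\ z).$$

*Step 2: a model of $\mathbf E^t$.* Interpret formulas in $M$, reading the arrow as
$$u\Rightarrow v=\Box(u\to v)$$
and keeping $\wedge,\vee,\neg,t$. We check that every theorem of $\mathbf E^t$ has value $\ge t$. For $o\in O$,
$$o\le(u\Rightarrow v)\quad\text{if and only if}\quad o\circ u\le v. \tag{6}$$
In particular, $t\le(u\Rightarrow v)$ if and only if $u\le v$. Together with the monotonicity properties of $\Rightarrow$, this validates all the rules, identity, the lattice axioms, distribution and double negation.

For suffixing, put $o=(u\Rightarrow v)$ and $o'=(v\Rightarrow v')$. Both $o$ and $o\circ o'$ lie in $O$, and $o\circ o'\circ u\le o'\circ v\le v'$. Applying (6) twice gives $o\le(o'\Rightarrow(u\Rightarrow v'))$. Prefixing follows in the same way, with $o$ and $o'$ exchanged.

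Since $O$ is closed under $\wedge$, the operator $\Box$ preserves $\wedge$. Hence
$$(u\Rightarrow v)\wedge(u\Rightarrow v')=u\Rightarrow(v\wedge v'),\qquad (u\Rightarrow v)\wedge(u'\Rightarrow v)=(u\vee u')\Rightarrow v .$$
Contraction, contraposition and reductio hold for $\to$ in $M$. They follow for $\Rightarrow$ because $\Box$ is monotone and $\Box u\le u$. Finally, $(t\Rightarrow u)=\Box u\le u$.

*Step 3: evaluation.* By (4), (5) and $f^-=d$, the constant formulas have the following values.

| formula | value in $M$ |
|---|---|
| $f\to t$ | $(\bot,\bot,\bot)$ |
| $t\to f$ | $\Box(f,f,f)=(d,d,f)$ |
| $f\to(t\to f)$ | $\Box(\bot,\bot,t)=(\bot,\bot,t)$ |
| $\varepsilon_1$ | $\Box(\top,\top,\bot)=(\bot,\top,\bot)$ |
| $\varepsilon_2$ | $\Box(\top,\bot,\top)=(\bot,\bot,\top)$ |
| $\varepsilon$ | $(\bot,\top,\top)$ |

For $x\in D$ put $j(x)=(x,\top,\top)\in O$. The map $j$ preserves $\wedge$ and $\vee$, and $j(x)\Rightarrow j(y)=j(x\to y)$. By the table, $p^\ddagger$ has value $j(d)$ and $\nu$ has value $j(f)$.

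By (4) and induction, each $\alpha^\ddagger$ has value $j(\alpha(d))$. By Lemma 4, $\rho_n$ has value $j(\bar a_n)$. So $\rho\varphi$ has value $j(\bar b)\not\ge t$, and it is not a theorem of $\mathbf E^t$. ∎

## 6. The decision problems

**Proof of the Main Theorem.** The substitutions $\sigma,\tau,\rho$ are computable. The set of finite tile sets that do not tile the plane is $\Sigma^0_1$-complete [3].

(1) If $\mathcal W$ does not tile the plane, then $\tau\psi_{\mathcal W}\in\mathbf{TWJ}^+\subseteq L$ by Fact 3 and substitution. If it does, then $\tau\psi_{\mathcal W}$ is not valid in $\Sigma$ by Fact 3 and Theorem B, so it is not in $L$. Each $\tau\psi_{\mathcal W}$ is a positive formula in $p$ alone, so the problem is $\Sigma^0_1$-hard.

The logics R, E, T and S satisfy the hypotheses on $L$, using Fact 1 for the first three. They are recursively enumerable (for S, see [5, 8]), so the problem is $\Sigma^0_1$-complete for them.

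(2) This follows from Theorem A and Fact 2.

(3) If $\mathcal W$ does not tile the plane, then $\rho\psi_{\mathcal W}$ is an instance of a theorem of $\mathbf{TWJ}^+$. So it belongs to $\mathbf T^t\subseteq\mathbf E^t$. If $\mathcal W$ tiles the plane, then $\psi_{\mathcal W}\notin\mathbf R^+$, because $\Sigma$ is an $\mathbf R^+$-frame. So $\rho\psi_{\mathcal W}\notin\mathbf E^t$ by Lemma 9. Both logics are recursively enumerable. ∎

For R in one variable and for $\mathbf E^t$ in no variables, undecidability does not depend on Fact 3. It already follows from Urquhart's Fact 2 with Theorems B and C.

We close with three further consequences.

**Corollary 10.** *The one-variable $\{\to,\wedge\}$-fragment of $\mathbf R$ is Ackermann-complete. In particular, it has no primitive recursive decision procedure.*

*Proof.* With unboundedly many variables, this fragment is Ackermann-complete by Urquhart [23] (see also [18]). The substitution $\tau$ introduces only $\to$ and $\wedge$. After the variables of the input are renumbered consecutively, it is computable in exponential time. Apply Theorem B and Fact 1. ∎

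Conjunction cannot be dropped from Theorem B, since R has only finitely many inequivalent implicational formulas in one variable (Meyer [13]).

**Corollary 11.** *Every countable De Morgan monoid has an embedding that preserves $\wedge,\vee,\circ,\to,\neg$ into a De Morgan monoid generated by one element.*

*Proof.* By the prime filter representation [15], the algebra embeds in $A=\mathrm{Up}(F)$ for an $\mathbf R$-frame $F$. List its elements as $a_1,a_2,\dots$. By Lemma 4, the subalgebra of $A^G$ generated by their code contains every $\bar a_n$. The map $a\mapsto\bar a$ is the required embedding. ∎

**Corollary 12.** *The normal modal logics $\mathbf K_2\oplus\{7,8,9\}^\star$ and $\mathbf K_2\oplus\{7,8,10\}^\star$, shown undecidable in* [9], *are undecidable in one variable.*

*Proof.* By [9], the translation $\varphi\mapsto\varphi^\ast$ defined there is full and faithful from $\mathbf{TWJ}^+$ and $\mathbf C^+$, respectively, into these logics. It introduces no variables. Both relevant logics lie between $\mathbf{TWJ}^+$ and $\mathbf R^+$, so part 1 of the Main Theorem applies. ∎
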